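# Variance reduction under relative smoothness alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize an average of $n$ convex functions on $\mathbb R^d$, each $L$-smooth relative to a kernel $h$. Known variance-reduction speedups need extra regularity assumptions, and such assumptions have been thought essential. We show that none is needed.

Let $\kappa=LD/\varepsilon$, where $D$ bounds the Bregman distance to a solution. For every kernel, $O(n\log\log(8\kappa)+\kappa\log(d\kappa))$ component gradients suffice, against $O(n\kappa)$ for the full-gradient method. We also prove a lower bound $\Omega(n+\kappa\min\{n,\log d\})$ for randomized algorithms when $d\ge\kappa^{17}$. This determines the worst-case complexity up to a factor $\log\log n$ on the additive term $n$. The main tool is a new kernel, formed by summing dilations of $h$ around the current snapshot.

## 1. Problem and results

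### 1.1 Setting

Write $D_\varphi(x,y)=\varphi(x)-\varphi(y)-\langle\nabla\varphi(y),x-y\rangle$.

A *geometry* consists of a strictly convex differentiable function $h$ on an open convex set $U\subseteq\mathbb R^d$, a convex set $X\subseteq U$, and a point $x_0\in X$. We minimize $F=\frac1n\sum_{i=1}^n f_i$ over $X$. Each $f_i$ is convex and differentiable on $U$ and is *$L$-smooth relative to $h$*:
$$D_{f_i}(x,y)\le L\,D_h(x,y)\qquad(x,y\in X).$$
We call $F$ *$\mu$-relatively strongly convex* if $D_F\ge\mu D_h$ on $X\times X$.

An algorithm knows the geometry and the constants. A *query* $(i,x)\in[n]\times X$ returns $f_i(x)$ and $\nabla f_i(x)$. Given $D,\varepsilon>0$, put
$$F_*=\inf\{F(x):x\in X,\ D_h(x,x_0)\le D\},\qquad \kappa=LD/\varepsilon,$$
and assume $\kappa\ge2$. An *$\varepsilon$-solution* is a random $\hat x\in X$ with $\mathbb EF(\hat x)\le F_*+\varepsilon$. If a minimizer $x^*$ satisfies $D_h(x^*,x_0)\le D$, then $F_*=F(x^*)$.

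We call $h$ *$\chi$-conditioned* if some norm satisfies $\|x-y\|^2\le D_h(x,y)\le\chi\|x-y\|^2$ on $X\times X$.

### 1.2 Previous results

**Upper bounds.** The Bregman gradient method satisfies $F(x_k)-F(u)\le LD_h(u,x_0)/k$ for every feasible $u$ [1, 2]. It therefore uses $O(n\kappa)$ queries. Under relative strong convexity, it uses $O(n\frac L\mu\log\frac1\eta)$ queries for relative accuracy $\eta$. For the Euclidean kernel, variance reduction replaces the product $nL/\mu$ by the sum $n+L/\mu$ [3].

Dragomir, Even and Hendrikx [4] obtained such a speedup for Bregman-SAGA by assuming an interior minimizer and a bound $G$ on a "gain function" of $h$. Their complexity is $O((n+GL/\mu)\log\frac1\eta)$. For a $\chi$-conditioned kernel, their comparison with a norm gives $G=O(\chi)$. They write that such structural assumptions "appear to be essential", and Hendrikx [5] repeats that variance reduction requires additional assumptions.

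Other analyses use locally Lipschitz kernel gradients for linear rates [6], kernel conditioning in the nonconvex case [7], or local norm-smoothness of the components [8]. To my knowledge, no $O(1/\varepsilon)$ bound better than $O(n\kappa)$ was known for general kernels.

**Lower bounds.** The known lower bounds specific to relative smoothness concern $n=1$. Dragomir, Taylor, d'Aspremont and Bolte [9] proved $\Omega(\kappa)$ using a kernel constructed together with the instance. Aguirre and Ostrovskii [10] treated deterministic algorithms and the entropy on the simplex, with a bound that is tight up to a factor $\log d$.

### 1.3 New results

**Theorem 1 (every kernel).** For every geometry, an $\varepsilon$-solution can be found with
$$O\big(n\log\log(8\kappa)+\kappa\log(d\kappa)\big)$$
queries. If $F$ is $\mu$-relatively strongly convex, then $O\big((n+\frac L\mu\log(d\kappa))\log\kappa\big)$ queries suffice.

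For two large classes of kernels, the method is a simple variant of SVRG and the bound is independent of $d$.

**Theorem 2 (explicit method).** Let $X$ be closed and let $x^*$ minimize $F$ on $X$. Assume one of the following:

- (a) $h$ is $\chi$-conditioned. Put $M=2+\ln\chi$.
- (b) $h$ is a polynomial of degree $r$. Put $M=2+\ln(2r^4)$.

If $D_h(x^*,x_0)\le D$, then $O(n\log\log(8\kappa)+M\kappa)$ queries give an $\varepsilon$-solution.

If $F$ is $\mu$-relatively strongly convex and $0<\eta\le\frac12$, then
$$O\big((n+ML/\mu)\log(1/\eta)\big)$$
queries give $\mathbb E\,\Gamma(\hat x)\le\eta\,\Gamma(x_0)$, where
$$\Gamma(x):=\langle\nabla F(x),x-x^*\rangle\ \ge\ F(x)-F(x^*)+\mu D_h(x^*,x).$$

Case (a) reduces the dependence on the kernel from $\chi$ to $\log\chi$. The logarithms in Theorems 1 and 2(a) cannot be removed.

**Theorem 3 (lower bounds).** The following hold for every $n\ge1$ and all randomized algorithms.

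1. Let $\kappa\ge160$ and $d\ge\kappa^{17}$. There are a geometry of dimension at most $d$ and constants with $LD/\varepsilon\le\kappa$ for which an $\varepsilon$-solution requires $\Omega(\kappa\min\{n,\log d\})$ queries. The kernel is the negative Shannon entropy on a flow polytope.
2. Let $\nu\ge193$, $0<\eta\le1/128$ and $\chi\ge(\nu/\eta)^{36}$. There are a $\chi$-conditioned geometry and constants with $L/\mu\le\nu$ for which guaranteeing $\mathbb EF(\hat x)-F(x^*)\le\eta\,\Gamma(x_0)$ requires $\Omega(\nu\min\{n,\log\chi\}\log\frac1\eta)$ queries.

**Corollary 4.** Let $N(n,d,\kappa)$ be the worst-case query complexity of an $\varepsilon$-solution, over geometries of dimension at most $d$ and constants with $LD/\varepsilon\le\kappa$. There are absolute constants $c,C>0$ such that, for $\kappa\ge160$ and $d\ge\kappa^{17}$,
$$c\big(n+\kappa\min\{n,\log d\}\big)\le N(n,d,\kappa)\le C\big(n\log\log(8n)+\kappa\min\{n,\log d\}\big).$$
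In particular, the dimension-free complexity is $\Theta(n\kappa)$.

Theorem 1 counts queries only. Its steps use a modified kernel, and I make no claim about their arithmetic cost for general $h$. Section 6 gives a running-time bound for the logarithmic loss.

### 1.4 The idea and related work

Ding, Li and Toh [11] analyze a stochastic Bregman method with momentum by charging the error of the gradient estimator to the Bregman distance between consecutive iterates. For this, the kernel must dominate gradient differences as well as curvature. They assume this property and illustrate how a larger kernel can supply it: a kernel of degree eight for a quartic objective.

We use the SVRG estimator [3] and likewise enlarge the kernel. We show that every kernel has a canonical enlargement that absorbs the estimator's error at logarithmic cost.

We also use decreasing regularization [12], randomized smoothing [13], and the technique of hiding the links of a chain [14]. A doubly logarithmic number of passes was obtained in the Euclidean case in [15].

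## 2. The multiscale kernel

We repeatedly use the three-point identity
$$\langle\nabla\varphi(a)-\nabla\varphi(b),\,b-c\rangle=D_\varphi(c,a)-D_\varphi(c,b)-D_\varphi(b,a).\tag{1}$$

Fix $w\in X$ and $\theta\in(0,\frac14]$, and put $\rho=1-\theta$. Write $x_{[k]}=w+\rho^k(x-w)$ and define
$$H_m(x)=\sum_{k=0}^{m-1}\rho^{-k}D_h(x_{[k]},w).$$
This function is convex, and $\nabla H_m(w)=0$. Convexity of $D_h(\cdot,w)$ and a direct calculation give
$$0\le H_m(x)\le mD_h(x,w),\qquad D_{H_m}(y,x)=\sum_{k<m}\rho^{-k}D_h(y_{[k]},x_{[k]}).\tag{2}$$

**Lemma 5 (key inequality).** Let $f$ be convex and differentiable with $D_f\le D_h$ on $X\times X$. For all $x,y\in X$,
$$\langle\nabla f(x)-\nabla f(x_{[m]}),\,x_{[1]}-y\rangle\le D_{H_m}(y,x).$$

*Proof.* We have $x_{[k+1]}-y_{[k]}=\rho^k(x_{[1]}-y)$. By (1) and $D_f\ge0$,
$$\rho^k\langle\nabla f(x_{[k]})-\nabla f(x_{[k+1]}),\,x_{[1]}-y\rangle\le D_f(y_{[k]},x_{[k]})\le D_h(y_{[k]},x_{[k]}).$$
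Divide by $\rho^k$ and sum over $k<m$. ∎

Let $Y\subseteq X$ be convex with $w\in Y$, and let $\Delta\ge0$. We call a convex differentiable $H$ with $\nabla H(w)=0$ **$(M,\Delta)$-admissible at $(w,\theta)$** if, for all $x,y\in Y$ and all $f$ as in Lemma 5,
$$0\le H(x)\le\frac M\theta D_h(x,w),\tag{3}$$
$$\langle\nabla f(x)-\nabla f(w),\,x_{[1]}-y\rangle\le D_H(y,x)+\Delta.\tag{4}$$

**Lemma 6.** Take $Y=X$ and $M$ as in Theorem 2. The following kernels are $(M,0)$-admissible.

- In case (a): $H=H_m+\theta^{-1}D_h(\cdot,w)$ with $m=\lceil\theta^{-1}\ln\chi\rceil$.
- In case (b): the polynomial
$$H(x)=H_\infty(x)=\sum_{j=2}^r\frac{\nabla^jh(w)[x-w]^j}{j!\,(1-\rho^{j-1})}.$$

*Proof.* Differentiable convex functions have continuous gradients. Letting the number of scales tend to infinity in Lemma 5 therefore bounds the left side of (4) by
$$\sum_{k\ge0}\rho^{-k}D_h(y_{[k]},x_{[k]}).$$

(a) The $k$-th term is at most $\chi\rho^kD_h(y,x)$. Since $\chi\rho^m\le1$, the terms with $k\ge m$ sum to at most $\theta^{-1}D_h(y,x)$. This proves (4). Inequality (3) follows from (2) and $m+\theta^{-1}\le M/\theta$.

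(b) The series equals $D_{H_\infty}(y,x)$, which proves (4). The closed form follows by summing geometric series in the Taylor expansion of $h$ at $w$.

For (3), let $a(s)=D_h(w+s(x-w),w)$. Then $a(0)=a'(0)=0$ and $0\le a(s)\le s\,a(1)$ on $[0,1]$. Markov's inequality states that $\max_{[0,1]}|p'|\le2r^2\max_{[0,1]}|p|$ for polynomials $p$ of degree at most $r$. Applying it twice gives $a(s)\le2r^4s^2a(1)$. Hence
$$H_\infty(x)\le a(1)\sum_{k\ge0}\min\{1,2r^4\rho^k\}\le\frac M\theta\,a(1).\qquad∎$$

## 3. The method

In Sections 3 and 4 we replace $h$ by $D_h(\cdot,x_0)$. This leaves $D_h$ unchanged and gives $h\ge0$, $h(x_0)=0$ and $\nabla h(x_0)=0$.

The method uses a subroutine $\operatorname{Step}(a,H)$ that returns a possibly random point $y\in Y$. We say it has *accuracy $\delta$ at $z$* if, conditionally on the past,
$$\mathbb E\langle a+\nabla H(y),\,y-z\rangle\le\delta.\tag{5}$$
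The exact step $y=\arg\min_Y\{\langle a,\cdot\rangle+H\}$ has accuracy $0$ at every $z\in Y$.

**Epoch$(w,\lambda,\theta,T)$**, for $0\le\lambda\le L$. Put $g_i=f_i+\lambda h$ and $G=F+\lambda h$, so that $D_{g_i}\le2LD_h$.

1. Compute $g=\nabla G(w)$, take $H$ admissible at $(w,\theta)$, and set $x^0=w$.
2. For $t=0,\dots,T-1$, draw $i_t$ uniformly from $[n]$ and set
$$v_t=\nabla g_{i_t}(x^t)-\nabla g_{i_t}(w),\qquad x^{t+1}=\operatorname{Step}\Big(\frac{v_t+\rho g}{2L}-\nabla H(x^t),\,H\Big).$$
3. Return $w^+$, chosen uniformly from $x^1,\dots,x^T$.

This is SVRG with the kernel $H$ and with the full gradient damped by $\rho$. An epoch costs at most $n+2T$ queries.

**Lemma 7.** Let $u\in Y$. Suppose $H$ is $(M,\Delta)$-admissible and the steps have accuracy $\delta$ at $z=\theta w+\rho u$. Conditionally on the history before the epoch,
$$\mathbb E\langle\nabla G(w^+),w^+-u\rangle\le\theta\langle\nabla G(w),w-u\rangle+\frac{2LM}{\theta T}D_h(u,w)+4L(\Delta+\delta).$$

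*Proof.* Translate so that $w=0$, and hence $z=\rho u$. By (5) and (1), for $0\le t<T$,
$$\mathbb E\langle v_t+\rho g,x^{t+1}-z\rangle\le2L\,\mathbb E\big[D_H(z,x^t)-D_H(z,x^{t+1})-D_H(x^{t+1},x^t)\big]+2L\delta.$$
By (4) applied to $g_{i_t}/(2L)$, for $1\le t<T$,
$$\langle v_t,\rho x^t-x^{t+1}\rangle\le2L\,D_H(x^{t+1},x^t)+2L\Delta.$$
For the analysis only, draw one more index and define $v_T$ in the same way. Then (4) with $y=z$ gives
$$\langle v_T,\rho x^T-z\rangle\le2L\,D_H(z,x^T)+2L\Delta.$$
Add all these inequalities. Since $v_0=0$ and $D_H(z,0)=H(z)\le\rho H(u)$, we obtain
$$\sum_{t=1}^T\mathbb E\big[\langle v_t,\rho x^t-z\rangle+\rho\langle g,x^t-z\rangle\big]\le2L\rho H(u)+2LT(\Delta+\delta).$$
Because $\mathbb E[v_t\mid x^t]=\nabla G(x^t)-g$, the $t$-th summand equals
$$\rho\,\mathbb E\big[\langle\nabla G(x^t),x^t-u\rangle+\theta\langle g,u\rangle\big].$$
Divide by $\rho T$ and use (3) and $\rho\ge\frac12$. ∎

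The full method starts from $w_0=\operatorname{Step}(\nabla F(x_0)/(2L),\,h)$ and runs a sequence of epochs.

**Proposition 8.** Assume the following.

- $F\ge F_*$ on $Y$, and a fixed $u\in Y$ satisfies $h(u)\le D$ and $F(u)\le F_*+\zeta$.
- The initial step has accuracy $\delta$ at $u$.
- Every epoch with $\theta\in[\frac1{32\kappa},\frac14]$ satisfies the hypotheses of Lemma 7, with $M\ge1$ and $\mathbb E\Delta\le\bar\Delta$.
- $\iota:=\zeta+4L(\bar\Delta+\delta)\le\varepsilon/8$.

Then $O(n\log\log(8\kappa)+M\kappa)$ queries give an $\varepsilon$-solution. Under $\mu$-relative strong convexity, $O((n+ML/\mu)\log\kappa)$ queries suffice.

*Proof.* Define two nonnegative functions on $Y$:
$$A(w)=F(w)-F_*+D_F(u,w)=\langle\nabla F(w),w-u\rangle+F(u)-F_*,$$
$$P(w)=h(w)+D_h(u,w)=\langle\nabla h(w),w-u\rangle+h(u).$$
Put $V_\lambda=A+\lambda P$. Then $V_\lambda(w)-\langle\nabla G(w),w-u\rangle$ is a constant in $[0,\zeta+\lambda D]$. Lemma 7 gives
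$$\mathbb EV_\lambda(w^+)\le\theta\,\mathbb EV_\lambda(w)+\frac{2LM}{\theta T}\,\mathbb ED_h(u,w)+\lambda D+\iota.\tag{6}$$

*Initial point.* By (1),
$$\langle\nabla F(w_0)-\nabla F(x_0),w_0-u\rangle\le D_F(u,w_0)+D_F(w_0,x_0)\le LP(w_0).$$
By (5),
$$\mathbb E\langle\nabla F(x_0),w_0-u\rangle\le2L\big(h(u)-\mathbb EP(w_0)+\delta\big).$$
Adding these gives
$$\mathbb EV_L(w_0)\le2LD+\iota.\tag{7}$$

*Convex case.* Put
$$a_s=(2/3)^s\log_2(8\kappa),\qquad\lambda_s=\frac{\varepsilon}{8D}\,2^{a_s},$$
so that $\lambda_0=L$. Let $S=O(\log\log(8\kappa))$ be the first index with $a_S\le1$. For $s=1,\dots,S$, let $w_s=\text{Epoch}(w_{s-1},\lambda_s,\theta_s,T_s)$, where
$$\theta_s=\frac{\lambda_s}{4\lambda_{s-1}}\in\Big[\frac1{32\kappa},\frac14\Big],\qquad T_s=\Big\lceil\frac{2LM}{\theta_s^2\lambda_{s-1}}\Big\rceil=\big\lceil256M\kappa\,2^{-a_s/2}\big\rceil.$$
Both $V_{\lambda_s}(w)$ and $\lambda_{s-1}D_h(u,w)$ are at most $V_{\lambda_{s-1}}(w)$. Also $\iota\le\lambda_sD$. So (6) yields
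$$\mathbb EV_{\lambda_s}(w_s)\le2\theta_s\,\mathbb EV_{\lambda_{s-1}}(w_{s-1})+2\lambda_sD.$$
By induction from (7), $\mathbb EV_{\lambda_s}(w_s)\le4\lambda_sD$. Hence
$$\mathbb EF(w_S)-F_*\le4\lambda_SD\le\varepsilon.$$
Since $a_{S-j}\ge\frac23(\frac32)^j$, we have $\sum_sT_s=O(S+M\kappa)$. This gives the first bound.

*Strongly convex case.* Here $A(w)\ge\mu D_h(u,w)$. Use $\lambda=0$, $\theta=\frac14$ and $T=\lceil32ML/\mu\rceil$ in every epoch. Then (6) becomes
$$\mathbb EA(w^+)\le\tfrac12\,\mathbb EA(w)+\iota.\tag{8}$$
With (7), this gives $\mathbb EA(w_s)\le2^{1-s}LD+2\iota$. The right side is at most $\varepsilon$ for $s=\lceil\log_2(4\kappa)\rceil$. ∎

**Proof of Theorem 2.** Take $Y=X$, $u=x^*$, the kernels of Lemma 6, and exact steps. These steps exist: $X$ is closed, and each kernel dominates a function $D_h(\cdot,w)$, which in both cases grows superlinearly along every ray in $X$.

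Thus $\iota=0$, and Proposition 8 gives the first claim. For the second, take $F_*=F(x^*)$, so that $A=\Gamma$, and iterate (8) starting from $w=x_0$. ∎

## 4. Arbitrary kernels: proof of Theorem 1

A general kernel may have large curvature at arbitrarily small scales around $w$. We perturb each step slightly. At a random snapshot, the expected contribution of the very small scales is then negligible.

**Normalization.** Rescale so that $L=D=1$ and $\varepsilon=1/\kappa$. The set $\mathcal B=\{x\in X:h(x)\le1\}$ is bounded, because $h$ is convex on the open set $U$ and has a unique minimizer there.

Use $n$ queries to compute $l(x)=F(x_0)+\langle\nabla F(x_0),x-x_0\rangle$, and put
$$Q=\{x\in\mathcal B:\ l(x)\le\inf\nolimits_{\mathcal B}l+2\}.$$
Since $l\le F\le l+1$ on $\mathcal B$, we have $\inf_QF=F_*$ and $F\le F_*+3$ on $Q$.

If $Q$ is a point, return it. Otherwise work in the affine hull of $Q$. We still write $d$ for its dimension, which can only have decreased. By John's theorem, there are affine coordinates in which
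$$\mathbb B\subseteq\overline Q\subseteq d\,\mathbb B,$$
where $\mathbb B$ is the Euclidean unit ball. Bregman distances and pairings of gradients with displacements do not depend on the coordinates. Note that $c\,\overline Q\subset\operatorname{int}Q$ for $0\le c<1$.

Set
$$\gamma=\frac1{96\kappa},\qquad W=200d\kappa,\qquad K=(1-\gamma)\overline Q,\qquad \mathcal C=[-W^{-5},W^{-5}]^d,\qquad Y=K+\mathcal C.$$
Points of $\mathcal C$ have norm at most $W^{-4}$, and $\gamma/2\ge1/W$. So the $W^{-9}$-neighborhood of $Y$ lies in $Z=(1-\gamma/2)\overline Q$.

The open ball of radius $\gamma/2$ around any point of $Z$ lies in $Q$, where $0\le h\le1$. By convexity,
$$\|\nabla h\|_2\le2/\gamma\le W\quad\text{on }Z.\tag{9}$$

Let $u$ minimize $F$ on $(1-2\gamma)\overline Q$. Then $h(u)\le1$ and $u+\mathcal C\subseteq K$. Convexity and $F(0)\le F_*+3$ give $F(u)\le F_*+6\gamma$. So we may take $\zeta=\varepsilon/16$.

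**Kernels.** In an epoch with parameter $\theta\ge1/(32\kappa)$, use $H=H_m$ with $m=\lceil11\theta^{-1}\ln W\rceil$. By (2), inequality (3) holds with $M=12\ln W$. Also
$$m\le W^2,\qquad\sigma:=\rho^m\le W^{-11}.$$
Since $\nabla H(x)=\sum_{k<m}(\nabla h(x_{[k]})-\nabla h(w))$, inequality (9) gives $\|\nabla H\|_2\le2W^3$ on $Y$. The same bound holds for the kernel $h$ of the initial step.

**Steps.** Let $\xi$ be uniform on $\mathcal C$. The call $\operatorname{Step}(a,H)$ computes
$$p=\arg\min_{p\in K}\ \{\langle a,p\rangle+\mathbb EH(p+\xi)\}$$
and returns $y=p+\xi$ with a fresh $\xi$. It makes no queries. For $z\in K$, optimality of $p$ and $\mathbb E\xi=0$ give
$$\mathbb E\langle a+\nabla H(y),y-z\rangle=\langle a+\mathbb E\nabla H(y),p-z\rangle+\mathbb E\langle\nabla H(y),\xi\rangle\le\frac2W.$$
So the step has accuracy $\delta=2/W$ at every point of $K$.

The points at which accuracy is required do lie in $K$. This is clear for $u$. Every snapshot has the form $w=p+\xi$, and
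$$\theta w+\rho u=\theta p+\rho\Big(u+\frac\theta\rho\,\xi\Big)\in K.$$

**The omitted scales.** Let $f$ be as in Lemma 5, let $\ell=D_f(\cdot,w)$, and let $x,y\in Y$. By Lemma 5, proving (4) only requires a bound on $\langle\nabla\ell(x_{[m]}),x_{[1]}-y\rangle$. Put
$$v=\sigma(x-w)+\sigma(x_{[1]}-y),\qquad s=4d^{3/2}\sigma\le W^{-9}.$$
The $\ell_1$-diameter of $Q$ is at most $2d^{3/2}$, so $\|v\|_1\le s$. Since $\ell$ is convex and nonnegative,
$$\sigma\langle\nabla\ell(x_{[m]}),x_{[1]}-y\rangle\le\ell(w+v)\le D_h(w+v,w)\le\max_{j,\pm}D_h(w\pm se_j,w).$$
Therefore (4) holds with
$$\Delta=\frac1\sigma\sum_{j=1}^d\big[h(w+se_j)+h(w-se_j)-2h(w)\big].$$

To bound $\mathbb E\Delta$, write $w=p+\xi$. The index of the returned iterate is chosen independently of the iterates, so $\xi$ is uniform on $\mathcal C$ and independent of $p$. Condition on $p$ and on all coordinates of $\xi$ except the $j$-th. Then $w_j$ is uniform on an interval $I$ of length $2W^{-5}$.

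Let $\phi(w_j)=h(w+se_j)-h(w)$. By (9), $|\phi|\le Ws$ on $I\cup(I-s)$. The $j$-th summand in $\Delta$ is $\phi(w_j)-\phi(w_j-s)$, and its conditional mean is
$$\frac{W^5}{2}\Big(\int_I\phi-\int_{I-s}\phi\Big)\le\frac{W^5}{2}\cdot2s\cdot Ws=W^6s^2.$$
Hence
$$\mathbb E\Delta\le dW^6s^2/\sigma=16d^4W^6\sigma\le1/W.$$

Thus $\iota\le\varepsilon/16+12/W\le\varepsilon/8$. Proposition 8 applies with $M=12\ln(200d\kappa)$ and proves Theorem 1. ∎

## 5. Lower bounds

We hide a path in a layered graph. The objective penalizes flow that leaves the path. A link becomes visible only after the preceding node has been found, and each component reveals only one symbol of a codeword for the next node.

### 5.1 Construction

**Geometry.** Fix integers $J\ge1$ and $B$ with $B^{1/4}\ge4J^2$. Let $V_0=\{b_0\}$, $V_1=\dots=V_J=[B]$, and $E_t=V_{t-1}\times V_t$.

A *unit flow* $x=(x_1,\dots,x_J)$ consists of probability vectors $x_t$ on $E_t$ such that the second marginal of $x_t$ equals the first marginal of $x_{t+1}$. Write $y_t$ for the second marginal of $x_t$, and put $y_0(b_0)=1$. The ambient dimension is at most $JB^2$.

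Given $\beta\in\{0,B^{-2}\}$ and weights $1=\omega_1\ge\dots\ge\omega_J>0$, define
$$h=\sum_{t=1}^J\omega_th_t,\qquad h_t(x)=\sum_{e\in E_t}(x_t(e)+\beta)\ln(x_t(e)+\beta).$$
Let $U$ be the set where all coordinates exceed $-\beta$, and let $X$ be the set of unit flows in $U$. The starting point $x_0$ is the flow that is uniform in every layer.

**Code.** Put $q=\lceil4B^{4/n}\rceil$. Fix maps $c_1,\dots,c_n:[B]\to[q]$ such that any two distinct $a,b$ have $c_i(a)\ne c_i(b)$ for at least $n/2$ indices $i$. Such maps exist by the usual random-coding argument. For random maps, a given pair fails with probability at most $2^nq^{-n/2}\le B^{-2}$, and there are fewer than $B^2$ pairs.

**Functions.** Put $\tau=B^{-1/2}$. Let $\psi:\mathbb R\to\mathbb R$ be the convex $C^1$ function with $\psi(s)=0$ for $s\le\tau$ and
$$\psi'(s)=\min\Big\{1,\frac{4\ln(s/\tau)}{\ln B}\Big\}\qquad(s>\tau).$$
Since $\psi'(s)=1$ for $s\ge B^{-1/4}$, we have $\psi(s)\ge s-B^{-1/4}$ for all $s$.

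Choose $b_1,\dots,b_J$ independently and uniformly from $[B]$, and define
$$p_{t,i}(x)=\sum_{a:\,c_i(a)\ne c_i(b_t)}x_t(b_{t-1},a),\qquad f_i(x)=\sum_{t=1}^J\omega_t\,\psi(p_{t,i}(x)).$$

**Lemma 9.** Each $f_i$ is convex and $L_0$-smooth relative to $h$, where $L_0=8/\ln B$.

*Proof.* Convexity is clear. Let $x\in X$ satisfy $p_{t,i}(x)\ge\tau$. Since $B\beta\le\tau$, Cauchy–Schwarz gives, for every direction $v$,
$$p_{t,i}(v)^2\le(p_{t,i}(x)+B\beta)\sum_{e\in E_t}\frac{v_t(e)^2}{x_t(e)+\beta}\le2p_{t,i}(x)\,\nabla^2h_t(x)[v,v].$$
The function $\psi'$ is Lipschitz. We have $\psi''=0$ below $\tau$, and $\psi''(s)\le4/(s\ln B)$ almost everywhere above $\tau$. So along any segment in $X$, the second derivative of $f_i$ is almost everywhere at most $L_0$ times that of $h$. Integrate twice. ∎

Let $o_t(x)=\sum_{a\ne b_t}x_t(b_{t-1},a)$ be the flow leaving the hidden path at layer $t$. We have $x_t(b_{t-1},b_t)=y_{t-1}(b_{t-1})-o_t$. By induction,
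$$1-y_t(b_t)\le1-x_t(b_{t-1},b_t)\le\sum_{s\le t}o_s.\tag{10}$$
The code property gives $\frac1n\sum_ip_{t,i}\ge o_t/2$. Hence
$$F(x)\ge\frac12\sum_t\omega_to_t-JB^{-1/4}.\tag{11}$$

**Lemma 10.** Let $k=1+\lfloor\ln B/(4\ln q)\rfloor$. Then $k\ge\min\{n,\ln B\}/23$. The output of any algorithm making fewer than $kJ$ queries satisfies $y_J(b_J)\le\tau$ with probability at least $\frac12$.

*Proof.* The first claim follows from $\ln q\le\ln5+4(\ln B)/n$.

For the second, condition on the algorithm's randomness. Pad it to $kJ-1$ queries and treat its output as one more query. Divide the queries into $J$ consecutive blocks of size $k$.

Consider a simulated run in which the queries of block $j$ are answered using only the terms $t\le j$ of $f_i$. Given $b_1,\dots,b_{j-1}$, the transcript before block $j$ is determined. Each answer within block $j$ is then determined by the query and one symbol $c_i(b_j)$. So the query points of block $j$ lie in a set that depends only on $b_1,\dots,b_{j-1}$ and has size at most
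$$1+q+\dots+q^{k-1}\le2q^{k-1}\le2B^{1/4}.$$

For any unit flow and any $t$, at most $B^{1/2}$ nodes $a$ have $y_t(a)>\tau$. For $t\ge j$, the node $b_t$ is independent of the set above. So the probability that some query of block $j$ has $y_t(b_t)>\tau$ is at most $2B^{-1/4}$.

By a union bound, with probability at least $1-2J^2B^{-1/4}\ge\frac12$, this happens for no pair $t\ge j$. On that event, every query of block $j$ satisfies $p_{t,i}\le y_{t-1}(b_{t-1})\le\tau$ for all $t>j$. The omitted terms and their gradients therefore vanish, and the simulated run coincides with the true run. Taking $t=j=J$ gives the claim about the output. ∎

### 5.2 Proof of Theorem 3

**Part 1.** Take $\beta=0$, $\omega_t=1$, $J=\lfloor\kappa/160\rfloor$ and $B=\lfloor\sqrt{d/J}\rfloor$. The assumption $d\ge\kappa^{17}$ gives $B^{1/4}\ge4J^2$ and $\ln B=\Omega(\log d)$.

Every $x\in X$ has $D_h(x,x_0)\le D:=2J\ln B$. With $L=L_0$ and $\varepsilon=1/10$, we get $LD/\varepsilon=160J\le\kappa$. Also $F_*=0$, since $F\ge0$ and $F$ vanishes near the unit flow along the hidden path.

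On the event of Lemma 10, inequalities (10) and (11) give
$$F(\hat x)\ge\tfrac12(1-\tau)-JB^{-1/4}\ge\tfrac{15}{32}-\tfrac14=\tfrac7{32}.$$
So $\mathbb EF(\hat x)\ge7/64>\varepsilon$, and the algorithm fails on some fixed hidden path. Hence at least $kJ=\Omega(\kappa\min\{n,\log d\})$ queries are needed.

**Part 2.** Take
$$R=\Big\lfloor\frac{\nu-1}{96}\Big\rfloor\ge2,\qquad J=R\Big\lfloor\log_4\frac1{32\eta}\Big\rfloor,\qquad\omega_t=\Big(1-\frac1R\Big)^{t-1},$$
and put $B=\lfloor\chi^{1/3}\rfloor$ and $\beta=B^{-2}$. Then $\omega_J\ge4^{-J/R}\ge32\eta$ and $J\le\nu/\eta$. The assumption on $\chi$ gives $B^{1/4}\ge16J^2/\omega_J$.

On $X$, the Hessian of $h$ is diagonal with entries in $[\omega_J/(1+\beta),\,1/\beta]$. The ratio of these endpoints is $(B^2+1)/\omega_J\le B^3\le\chi$, so $h$ is $\chi$-conditioned.

Use the components $\tilde f_i=f_i+\mu D_h(\cdot,x_0)$ with $\mu=1/(12R\ln B)$. They are relatively smooth with $L=L_0+\mu$, and $L/\mu=96R+1\le\nu$. Their average $\tilde F$ is $\mu$-relatively strongly convex. The added term is known to the algorithm, so Lemma 10 still applies. On $X$ this term equals $\mu(h-h(x_0))$, because $\nabla h(x_0)$ is constant on each layer.

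Let $\pi\in X$ be the unit flow along the hidden path, so that $F(\pi)=0$. By convexity and (10),
$$h_t(\pi)-h_t(x)\le\langle\nabla h_t(\pi),\pi-x\rangle=\ln(B^2+1)\,\big(1-x_t(b_{t-1},b_t)\big)\le3\ln B\sum_{s\le t}o_s.$$
Since $\sum_{t\ge s}\omega_t\le R\omega_s$, it follows that $\mu(h(\pi)-h(x))\le\frac14\sum_s\omega_so_s$. On the event of Lemma 10, inequalities (10) and (11) now give
$$\tilde F(\hat x)-\tilde F(\pi)\ge\frac14\sum_s\omega_so_s-JB^{-1/4}\ge\frac{\omega_J(1-\tau)}4-\frac{\omega_J}{16}\ge\frac{\omega_J}8.$$
So the expected error is at least $\omega_J/16\ge2\eta$.

Finally, $\nabla\tilde F(x_0)=\nabla F(x_0)$ has entries in $[0,1]$. It is supported on the first layer, because $x_0$ has $y_t\equiv1/B\le\tau$ for $t\ge1$. Hence $\Gamma(x_0)\le1$, and the required guarantee fails. At least $kJ=\Omega(\nu\min\{n,\log\chi\}\log\frac1\eta)$ queries are therefore needed. ∎

### 5.3 Proof of Corollary 4

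For the lower bound, it remains to prove $\Omega(n)$. Take $X=[-1,1]$, $h(x)=x^2$, $x_0=0$, $L=D=1$ and $\varepsilon=1/\kappa$. Let one uniformly random component be $\pm8n\varepsilon x$, with a uniformly random sign, and let the others vanish. An algorithm making at most $n/2$ queries misses that component with probability at least $\frac12$. On that event its output is independent of the sign, so its overall expected error is at least $4\varepsilon$.

For the upper bound when $n\ge\log d$, use Theorem 1 together with
$$n\log\log(8\kappa)\le n\log\log(8n)+\kappa\log\log(8\kappa).$$
When $n<\log d$, run the Bregman gradient method on the compact set $\operatorname{conv}(K\cup\{x_0\})$, with $K$ and the comparator $u$ from Section 4. This takes $O(n\kappa)$ queries. ∎

## 6. Application: the logarithmic loss

Consider
$$F(x)=-\frac1n\sum_{i=1}^n\ln\langle a_i,x\rangle$$
on the probability simplex, with $a_i\in\mathbb R_+^d\setminus\{0\}$. This covers log-optimal portfolios and Poisson inverse problems with $n$ counts. The best first-order running times reported by Tsai, Cheng and Li [16] are $\tilde O(d^2/\varepsilon^2)$ for stochastic methods and $\tilde O(nd/\varepsilon)$ for expectation maximization. The following bound improves on both when $d\ll n\ll d/\varepsilon^2$.

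**Corollary 11.** For $0<\varepsilon\le1$, expected error $\varepsilon$ is achieved with $\tilde O(nd+d^2/\varepsilon)$ arithmetic operations, where $\tilde O$ hides powers of $\log(4d/\varepsilon)$.

*Proof.* Take $h(x)=-\sum_j\ln x_j$. Then $L=1$, since $|\langle a_i,v\rangle|\le\langle a_i,x\rangle\max_j|v_j|/x_j$.

Let $X$ be the part of the simplex where all $x_j\ge\varepsilon/(4d)$, and let $x_0$ be the barycenter. Mixing an optimum with $x_0$ shows that this restriction raises the minimum by at most $-\ln(1-\varepsilon/4)\le\varepsilon/2$. Apply the method of Theorem 2(a) with accuracy $\varepsilon/2$, $D=d\ln(4/\varepsilon)$ and $\chi=(4d/\varepsilon)^2$. The full gradients cost $\tilde O(nd)$ operations in total.

A step in epoch $s$ minimizes a separable function $\sum_j\varphi_j(x_j)$ over $X$. Evaluating one $\varphi_j'$ costs $O(M/\theta_s)$ operations. On $[\varepsilon/(4d),1]$ we have $\varphi_j''\ge1$, and both $|\varphi_j'|$ and $\varphi_j''$ are polynomially bounded in $d/\varepsilon$.

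Bisect on the multiplier of the constraint $\sum_jx_j=1$, with an inner bisection for each coordinate. Interpolating between the final two bracketing vectors gives a feasible point within any prescribed inverse-polynomial distance of the exact step. This costs $\tilde O(d/\theta_s)$ operations and gives (5) with $\delta\le\varepsilon/64$, as Proposition 8 requires.

Finally, $1/\theta_s=4\cdot2^{a_s/2}$, so $T_s/\theta_s=O(M\kappa)=\tilde O(d/\varepsilon)$. Summing over the epochs proves the claim. ∎

## References

1. H. H. Bauschke, J. Bolte, M. Teboulle. A descent lemma beyond Lipschitz gradient continuity: first-order methods revisited and applications. *Math. Oper. Res.*, 2017.
2. H. Lu, R. M. Freund, Y. Nesterov. Relatively smooth convex optimization by first-order methods, and applications. *SIAM J. Optim.*, 2018.
3. R. Johnson, T. Zhang. Accelerating stochastic gradient descent using predictive variance reduction. NeurIPS, 2013.
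4. R.-A. Dragomir, M. Even, H. Hendrikx. Fast stochastic Bregman gradient methods: sharp analysis and variance reduction. ICML, 2021. arXiv:2104.09813.
5. H. Hendrikx. Investigating variance definitions for stochastic mirror descent with relative smoothness. arXiv:2404.12213.
6. P. Latafat, A. Themelis, M. Ahookhosh, P. Patrinos. Bregman Finito/MISO for nonconvex regularized finite sum minimization without Lipschitz gradient continuity. *SIAM J. Optim.*, 2022.
7. J. Zhang. Stochastic Bregman proximal gradient method revisited: kernel conditioning and painless variance reduction. arXiv:2401.03155.
8. C. Jin, S. Xu, B. Xie, K. Zhou, F. Jia, J. Cheng, T. Zeng. Adaptive Bregman proximal stochastic gradient with a stabilized Barzilai–Borwein step size. arXiv:2608.12009.
9. R.-A. Dragomir, A. B. Taylor, A. d'Aspremont, J. Bolte. Optimal complexity and certification of Bregman first-order methods. *Math. Program.*, 2022.
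10. J. M. Aguirre, D. M. Ostrovskii. Entropy-smooth convex optimization cannot be accelerated. arXiv:2607.27476.
11. K. Ding, J. Li, K.-C. Toh. Nonconvex stochastic Bregman proximal gradient method with application to deep learning. *JMLR* 26, 2025. arXiv:2306.14522.
12. Z. Allen-Zhu, E. Hazan. Optimal black-box reductions between optimization objectives. NeurIPS, 2016.
13. J. C. Duchi, P. L. Bartlett, M. J. Wainwright. Randomized smoothing for stochastic optimization. *SIAM J. Optim.*, 2012.
14. B. Woodworth, N. Srebro. Tight complexity bounds for optimizing composite objectives. NeurIPS, 2016.
15. C. Song, Y. Jiang, Y. Ma. Variance reduction via accelerated dual averaging for finite-sum optimization. NeurIPS, 2020.
16. C.-E. Tsai, H.-C. Cheng, Y.-H. Li. Fast minimization of expected logarithmic loss via stochastic dual averaging. AISTATS, 2024. arXiv:2311.02557.
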